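\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand\N{\mathbb N}
\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\T{\mathbb T}
\newcommand\cD{\mathcal D}
\newcommand\one{\mathbf 1}
\newcommand\ubdim{\overline{\dim}_B}
\DeclareMathOperator\dist{dist}

\begin{document}

\title[Smooth $\times a$, $\times b$ rigidity]{Critical regularity for smooth $\times a$, $\times b$ rigidity and sparse codings of rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $a,b\ge2$ be multiplicatively independent integers. Hochman proved that no $C^2$ diffeomorphism maps a non-trivial $\times a$-invariant set onto a $\times b$-invariant set. We find the critical regularity for this statement. It holds when the derivative has modulus of continuity $|\log r|^{-p}$ with $p>1$, and for every pair $a,b$ it fails for all $p<1$. The examples come from a coding of an irrational rotation in which two orbits that have agreed for a long time can separate only near the origin.
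\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $a\ge 2$ be an integer, and let $T_a$ denote multiplication by $a$ on $\T=\R/\Z$. A non-empty closed set $X\subset[0,1]$ is \emph{$\times a$-invariant} if $aX\subset X+\Z$, and it is \emph{non-trivial} if it is infinite and different from $[0,1]$. This paper is about how smooth a map can be if it carries a non-trivial $\times a$-invariant set onto a $\times b$-invariant set. Throughout, $a,b\ge2$ are \emph{multiplicatively independent}, that is, $\log a/\log b$ is irrational.

The Hausdorff and box-counting dimensions of a $\times a$-invariant set $X$ both equal its topological entropy divided by $\log a$ \cite[Proposition III.1]{Fur67}. We denote them by $\dim X$. In particular $\dim X<1$ unless $X=[0,1]$. We write $\ubdim$ for upper box-counting dimension.

Furstenberg \cite[Theorem IV.1]{Fur67} proved that no non-trivial set is both $\times a$- and $\times b$-invariant. His proof uses the fact that $T_a$ and $T_b$ commute, but Hochman discovered that the conclusion survives a smooth change of coordinates in one of the maps. After treating measures of positive entropy in \cite{Hoc12}, he showed in \cite[Theorem 1]{Hoc18} that no $C^2$ diffeomorphism maps a non-trivial $\times a$-invariant set $X$ onto a $\times b$-invariant set $Y$.

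For sets of positive dimension one derivative is enough. This follows from the theorem of Shmerkin \cite{Shm19} and Wu \cite{Wu19} that, for $\times a$-invariant $X$ and $\times b$-invariant $Y$,
\begin{equation}\label{e:SW}
\ubdim\bigl((uX+v)\cap Y\bigr)\le\max\{0,\ \dim X+\dim Y-1\}\qquad(u\neq0,\ v\in\R).
\end{equation}
For sets of dimension zero \eqref{e:SW} gives no information, and the following problem remains.

\begin{prob}\label{prob}
How much regularity of a diffeomorphism $f$ is needed to ensure that $f(X)\ne Y$ for all non-trivial $\times a$-invariant sets $X$ and $\times b$-invariant sets $Y$?
\end{prob}

The transition takes place below all the H\"older classes $C^{1+\varepsilon}$. For $p>0$, let $\cD_p$ be the group of $C^1$ diffeomorphisms $f$ of $\R$ such that, on each bounded interval,
\[
|f'(x)-f'(y)|=O\bigl(\bigl|\log|x-y|\bigr|^{-p}\bigr)\qquad\text{for }0<|x-y|\le 1/2.
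\]
Put
\[
\omega(r)=\frac{\log(3+\log(1/r))}{3+\log(1/r)},\qquad 0<r\le1 .
\]
Both $\omega(r)$ and $r/\omega(r)$ are increasing. Our main theorem says that the critical exponent in Problem \ref{prob} is $p=1$.

\begin{thm}\label{thm:main}
Let $a,b\ge2$ be multiplicatively independent integers.
\begin{itemize}
\item[(i)] If $p>1$, then no $f\in\cD_p$ maps a non-trivial $\times a$-invariant set onto a $\times b$-invariant set.
\item[(ii)] There are a non-trivial $\times a$-invariant set $X$, a non-trivial $\times b$-invariant set $Y$ and a $C^1$ diffeomorphism $f$ of $\R$ such that $f(X)=Y$, $f(x+1)=f(x)+1$, and
\[
|f'(x)-f'(y)|=O\bigl(\omega(|x-y|)\bigr)\qquad\text{for }0<|x-y|\le1.
\]
In particular, $f\in\cD_p$ for every $p<1$.
\end{itemize}
\end{thm}

We do not decide what happens at the endpoint $p=1$ itself.

A diffeomorphism of $\T$ is said to be of class $\cD_p$ if its lifts are. In dynamical terms we obtain the following extension of Furstenberg's theorem.

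\begin{cor}\label{cor}
Let $g_1=h_1^{-1}T_ah_1$ and $g_2=h_2^{-1}T_bh_2$, where $h_1,h_2$ are diffeomorphisms of $\T$ of class $\cD_p$. If $p>1$, then every closed set $Z\subset\T$ with $g_1(Z)\cup g_2(Z)\subset Z$ is finite or equal to $\T$. For every $p<1$ this statement is false.
\end{cor}

Part (i) of Theorem \ref{thm:main} comes from a quantitative statement about embeddings.

\begin{thm}\label{thm:emb}
Let $X$ be an infinite $\times a$-invariant set and $Y\neq[0,1]$ a $\times b$-invariant set. Suppose that $f(X)\subset Y+\Z$ for some $f\in\cD_p$ with $p>1$. Then
\[
\dim X=0\qquad\text{and}\qquad \dim Y\ge\frac14\Bigl(1-\frac1p\Bigr).
\]
\end{thm}

The first conclusion is a standard consequence of \eqref{e:SW}; the new point is the second. Its proof starts from the observation that magnifying small distances produces an orbit of a rotation. This goes back to Furstenberg \cite{Fur67}. It was applied to embeddings of self-similar sets by Feng, Huang and Rao \cite{FHR14} and by Feng and Xiong \cite{FX18}, who compare such orbits with the dimension of a distance set, and to smooth maps by Hochman \cite{Hoc18}. We apply it twice, so that the unknown derivative cancels, and then use the Borel--Cantelli lemma.

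Part (ii) rests on a theorem about codings of rotations. Let $\N=\{0,1,\dots\}$. We write $\{x\}$ for the fractional part of $x$ and $\|x\|$ for its distance to $\Z$.

\begin{thm}\label{thm:code}
Let $0<\eta<1/4$. Let $\alpha\in\R$ and $K\ge2$ satisfy
\begin{equation}\label{e:dio}
\|j\alpha\|\ge j^{-K}\qquad\text{for all integers }j\ge2 .
\end{equation}
Then there are an infinite set $S\subset\{n\in\N\colon\{n\alpha\}\le\eta\}$ with bounded gaps and constants $C,\kappa>0$ with the following property. Suppose that $n,n'\in\N$, $N\ge C$, and
\[
\one_S(n+j)=\one_S(n'+j)\quad(0\le j<N),\qquad n+N\in S,\qquad n'+N\notin S.
\]
Then
\begin{itemize}
\item[(i)] $\|(n'-n)\alpha\|\le C/N$;
\item[(ii)] $\{(n+N)\alpha\}\le C(\log N)/N$;
\item[(iii)] $\one_S(n+j)=\one_S(n'+j)$ for $N<j\le N+N^\kappa$.
\end{itemize}
\end{thm}

The rates in (i) and (ii) do not depend on $K$. This matters because for $\alpha=\log a/\log b$ we shall know \eqref{e:dio} only with some large $K$, and then the usual coding by an interval need not satisfy (i). Storing information at a hierarchy of sparse positions is a familiar device in symbolic dynamics; see for instance \cite{DL12}. Here the positions must also be tied to the close returns of the rotation.

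Section \ref{sec:code} contains the proof of Theorem \ref{thm:code}. The other results are proved in Section \ref{sec:proof}, and Section \ref{sec:q} lists what remains open.

\section{Sparse codings of an irrational rotation}\label{sec:code}

This section is devoted to Theorem \ref{thm:code}. We construct a sequence of clocks, each with finitely many states modulo $1$, which follow $n\alpha$ with increasing accuracy. The set $S$ displays the binary digits of each clock and the times at which it is corrected.

Two elementary facts will be used.
\begin{itemize}
\item[(F1)] If $q$ is the denominator of a convergent of $\alpha$, then any $q$ consecutive multiples of $\alpha$ meet every closed arc of length $3/q$ in $\T$. Indeed, these multiples lie within $1/q$ of the $q$ points of a translate of $q^{-1}\Z/\Z$.
\item[(F2)] If $j\ge1$ and $\|j\alpha\|\le\delta<\|\alpha\|$, then $j\ge\delta^{-1/K}$, by \eqref{e:dio}.
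\end{itemize}

Let $q_1$ be a large denominator of a convergent, and let $q_{k+1}$ be the least such denominator that is at least $q_k^{2K}$. Consecutive denominators $2\le q<q'$ satisfy $q'<\|q\alpha\|^{-1}\le q^K$. Hence
\begin{equation}\label{e:q}
q_k^{2K}\le q_{k+1}\le q_k^{2K^2}.
\end{equation}
Set
\[
D_k=\lceil4\log_2q_{k+1}\rceil,\quad
\alpha_k=\frac{\lfloor2^{D_k}\alpha\rfloor}{2^{D_k}},\quad
\epsilon_k=\frac{q_{k+1}}{2^{D_k}},\quad
\eta_k=\frac{20(D_k+2)}{q_k}.
\]
Then $\frac12q_{k+1}^{-3}<\epsilon_k\le q_{k+1}^{-3}$, and $\eta_k=O((\log q_k)/q_k)$ with a constant depending only on $K$. Taking $q_1$ large, we have for all $k\ge1$
\begin{equation}\label{e:par}
\begin{gathered}
\eta_1\le\eta,\qquad 2\eta_1<\|\alpha\|,\qquad 2\eta_k\le q_k^{-1/2},\qquad \eta_{k+1}<\frac1{2q_k},\\
3\epsilon_{k+1}\le\epsilon_k\le\frac1{6q_{k+1}},\qquad (q_{k+1}/7)^{1/K}\ge3q_k .
\end{gathered}
\end{equation}
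Define the intervals
\[
R_k=\Bigl[\frac1{q_{k+1}},\frac6{q_{k+1}}\Bigr],\qquad
J_{k,i}=\Bigl[\frac{20i}{q_k},\frac{20i+19}{q_k}\Bigr]\quad(1\le i\le D_k+1).
\]
The $k$-th clock runs slightly slow. When it visits $R_k$, it is advanced unless it is ahead of the next clock.

\begin{lem}\label{lem:clock}
There are sequences $\theta_k\colon\N\to2^{-D_k}\Z$, $k\ge1$, such that
\begin{gather}
|\theta_k(n)-n\alpha|\le3\epsilon_k,\label{e:track}\\
\theta_k(n+1)=\theta_k(n)+\alpha_k+\epsilon_kc_k(n),\label{e:rule}
\end{gather}
where
\[
c_k(n)=\begin{cases}1&\text{if }\{\theta_k(n)\}\in R_k\text{ and }\theta_k(n)\le\theta_{k+1}(n),\\0&\text{otherwise.}\end{cases}
\]
\end{lem}

\begin{proof}
Fix $L\ge1$ and put $\theta_{L+1}(n)=n\alpha$. Define $\theta_L,\dots,\theta_1$ in turn by $\theta_k(0)=0$ and \eqref{e:rule}. Write $e_k(n)=\theta_k(n)-n\alpha$. We prove \eqref{e:track} by downward induction on $k$, so by \eqref{e:par} we may assume $|e_{k+1}|\le\epsilon_k$.

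The sequence $e_k$ increases only at times when $e_k(n)\le e_{k+1}(n)\le\epsilon_k$, and then by at most $\epsilon_k$. Thus $e_k\le2\epsilon_k$.

For the lower bound let $Q=q_{k+1}$, and suppose that $e_k(tQ)\ge-2\epsilon_k$, as is true for $t=0$. Since $0\le\alpha-\alpha_k<2^{-D_k}$, the total loss over $Q$ steps is at most $\epsilon_k$. So $e_k\ge-3\epsilon_k$ on $[tQ,(t+1)Q]$. By (F1), some $n\in[tQ,(t+1)Q)$ has $\{n\alpha\}\in[2/Q,5/Q]$, and hence $\{\theta_k(n)\}\in R_k$. If $c_k(n)=1$, then $e_k((t+1)Q)\ge e_k(tQ)$. If $c_k(n)=0$, then $e_k(n)>e_{k+1}(n)\ge-\epsilon_k$. In either case $e_k((t+1)Q)\ge-2\epsilon_k$. This proves \eqref{e:track} for $k\le L$.

For fixed $k$ and $n$, the number $\theta_k(n)$ takes only finitely many values as $L\ge k$ varies. A diagonal subsequence as $L\to\infty$ gives the required sequences.
\end{proof}

Put $d_k(n)=1$ in the following two cases, and $d_k(n)=0$ otherwise:
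\begin{itemize}
\item $\{\theta_k(n)\}\in J_{k,i}$ for some $i\le D_k$, and $\lfloor2^i\theta_k(n)\rfloor$ is odd;
\item $\{\theta_k(n)\}\in J_{k,D_k+1}$.
\end{itemize}
We define
\[
S=\{n\in\N\colon c_k(n)=1\text{ or }d_k(n)=1\text{ for some }k\ge1\}.
\]
By \eqref{e:par} and \eqref{e:track},
\begin{equation}\label{e:zones}
\begin{split}
\{\theta_k(n)\}\in R_k&\ \Longrightarrow\ \{n\alpha\}\in R_k^*:=[1/(2q_{k+1}),\,7/q_{k+1}],\\
\{\theta_k(n)\}\in J_{k,i}&\ \Longrightarrow\ \{n\alpha\}\in J_k^*:=[19/q_k,\,\eta_k].
\end{split}
\end{equation}
The intervals $J_1^*,J_2^*,R_1^*,J_3^*,R_2^*,\dots$ are pairwise disjoint and lie in this order from right to left. Consequently
\begin{equation}\label{e:read}
\one_S(n)=\begin{cases}c_k(n)&\text{if }\{\theta_k(n)\}\in R_k,\\ d_k(n)&\text{if }\{\theta_k(n)\}\in J_{k,i}\text{ for some }i,\end{cases}
\end{equation}
and $\{n\alpha\}\le\eta_1\le\eta$ for all $n\in S$. The definition of $d_1$ on $J_{1,D_1+1}$ gives
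\begin{equation}\label{e:top}
\{n\alpha\}\in[\eta_1-5/q_1,\ \eta_1-2/q_1]\ \Longrightarrow\ n\in S.
\end{equation}
By (F1), $S$ is therefore infinite and its gaps are at most $q_1$.

The next lemma says that a block of $\one_S$ of length $3q_k$ determines the $k$-th clock.

\begin{lem}\label{lem:sync}
Suppose that $\one_S(n+j)=\one_S(n'+j)$ for $0\le j<N$, and that $3q_k\le N$. Then
\[
\theta_k(n+N)\equiv\theta_k(n'+N)\pmod1\qquad\text{and}\qquad\|(n'-n)\alpha\|\le1/q_{k+1}.
\]
\end{lem}

\begin{proof}
Let $\tau\in(-1/2,1/2]$ be congruent to $(n'-n)\alpha$. By (F1) there is $0\le j<q_1$ such that $\{(n+j)\alpha\}$ lies in the interval in \eqref{e:top}. Then $n+j\in S$, so $n'+j\in S$ and $\{(n'+j)\alpha\}\le\eta_1$. It follows that $-\eta_1\le\tau\le5/q_1$. Exchanging $n$ and $n'$ gives $|\tau|\le5/q_1$.

By induction on $k$, it now suffices to prove the lemma under the extra assumption $|\tau|\le5/q_k$.

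By \eqref{e:zones}, (F2) and \eqref{e:par}, two distinct times at which $c_k=1$ differ by at least $3q_k$. So one of the three intervals $W=[tq_k,(t+1)q_k)$, $t=0,1,2$, satisfies
\[
c_k(n+j)=c_k(n'+j)=0\qquad\text{for all }j\in W.
\]
By \eqref{e:rule}, the difference $\sigma=\theta_k(n'+j)-\theta_k(n+j)\in2^{-D_k}\Z$ is the same for all $j\in W$.

Suppose that $\sigma\notin\Z$. Then $2^i\sigma$ is an odd integer for some $1\le i\le D_k$. Use (F1) to choose $j\in W$ with
\[
\{(n+j)\alpha\}\in[(20i+8)/q_k,\ (20i+11)/q_k].
\]
Since $|\tau|\le5/q_k$ and $3\epsilon_k\le1/q_k$, both $\{\theta_k(n+j)\}$ and $\{\theta_k(n'+j)\}$ lie in $J_{k,i}$. As $2^i\sigma$ is odd, $d_k(n+j)\ne d_k(n'+j)$. By \eqref{e:read} this contradicts the hypothesis. Hence $\sigma\in\Z$.

Thus $\theta_k(n+j)\equiv\theta_k(n'+j)\pmod 1$ for some $j<N$. Whenever this congruence holds for a $j<N$, we have $c_k(n+j)=c_k(n'+j)$. Indeed, if the common fractional part lies in $R_k$ this follows from \eqref{e:read}, and otherwise both numbers vanish. By \eqref{e:rule} the congruence passes to $j+1$, and so it holds at $j=N$. Finally, \eqref{e:track} gives $|\tau|\le6\epsilon_k\le1/q_{k+1}$.
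\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:code}]
Let $n,n',N$ be as in the statement, with $N\ge3q_2$. Choose $k\ge2$ such that $3q_k\le N<3q_{k+1}$. Lemma \ref{lem:sync} gives $\|(n'-n)\alpha\|\le1/q_{k+1}<3/N$, which is (i).

Call the $i$-th clock \emph{synchronized at $j$} if $\theta_i(n+j)\equiv\theta_i(n'+j)\pmod1$. The value of $d_i$ depends only on $\theta_i$ modulo $1$. Since $|\theta_{i+1}-\theta_i|<1/2$, the value of $c_i$ depends only on $\theta_i$ and $\theta_{i+1}$ modulo $1$. So if the clocks $1,\dots,l$ are synchronized at $j$, then
\begin{equation}\label{e:agree}
d_i(n+j)=d_i(n'+j)\quad(i\le l),\qquad c_i(n+j)=c_i(n'+j)\quad(i<l).
\end{equation}

By Lemma \ref{lem:sync}, the clocks $1,\dots,k$ are synchronized at $N$. As $n'+N\notin S$, we get $d_i(n+N)=0$ for $i\le k$ and $c_i(n+N)=0$ for $i<k$. But $n+N\in S$, so \eqref{e:zones} yields
\[
\{(n+N)\alpha\}\le\eta_{k+1}=O\Bigl(\frac{\log q_{k+1}}{q_{k+1}}\Bigr)=O\Bigl(\frac{\log N}N\Bigr).
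\]
This is (ii).

Both $\|(n+N)\alpha\|$ and $\|(n'+N)\alpha\|$ are now at most $\eta_{k+1}+1/q_{k+1}\le\eta_k$. Let
\begin{equation}\label{e:range}
N<j<N+q_k^{1/(2K)}.
\end{equation}
By (F2) and \eqref{e:par}, $\|(j-N)\alpha\|>2\eta_k$. Hence neither $\{(n+j)\alpha\}$ nor $\{(n'+j)\alpha\}$ lies in $[0,\eta_k]$. By \eqref{e:zones}, at both times $n+j$ and $n'+j$ we have
\begin{equation}\label{e:quiet}
d_i=0\quad(i\ge k),\qquad c_i=0\quad(i\ge k-1).
\end{equation}
The clocks $1,\dots,k-1$ are synchronized at $N+1$, by \eqref{e:agree} with $l=k$ and \eqref{e:rule}. If they are synchronized at some $j$ in the range \eqref{e:range}, then \eqref{e:agree} with $l=k-1$ and \eqref{e:quiet} show that every $c_i$ and every $d_i$ takes the same value at $n+j$ and $n'+j$. So $\one_S(n+j)=\one_S(n'+j)$, and these clocks are synchronized at $j+1$. By induction the two sequences agree throughout \eqref{e:range}. By \eqref{e:q},
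\[
q_k^{1/(2K)}>(N/3)^{1/(4K^3)}\ge N^{1/(8K^3)},
\]
and (iii) follows with $\kappa=1/(8K^3)$.
\end{proof}

\section{The proofs of Theorems \ref{thm:main} and \ref{thm:emb}}\label{sec:proof}

We first record a one-dimensional case of Whitney's extension theorem. The short proof shows that the derivative can be kept positive.

\begin{lem}\label{lem:ext}
Let $E\subset[0,1]$ be compact with $0,1\in E$. Let $f\colon E\to\R$ be strictly increasing, and let $\lambda\colon E\to(0,\infty)$ satisfy
\begin{equation}\label{e:whitney}
\frac{f(x)-f(y)}{x-y}=\lambda(x)+O\bigl(\omega(|x-y|)\bigr)\qquad\text{for distinct }x,y\in E.
\end{equation}
Then $f$ extends to a $C^1$ function on $[0,1]$ whose derivative is positive, equals $\lambda$ on $E$, and has modulus of continuity $O(\omega)$.
\end{lem}

\begin{proof}
By \eqref{e:whitney}, $\lambda$ has modulus $O(\omega)$ on $E$, and so it has a positive minimum. Let $(x,y)$ be a component of $[0,1]\setminus E$. Put $d=y-x$ and $s=(f(y)-f(x))/d>0$, and set
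\[
\lambda(x+td)=(1-t)\lambda(x)+t\lambda(y)+6t(1-t)\Bigl(s-\frac{\lambda(x)+\lambda(y)}2\Bigr),\qquad0\le t\le1.
\]
This function has mean $s$ and Lipschitz constant $O(\omega(d)/d)$ on $[x,y]$. It is positive for all but finitely many components. On the exceptional ones, use instead any positive Lipschitz function with the same mean and end values. Since $r/\omega(r)$ is increasing, $\lambda$ has modulus $O(\omega)$ on each $[x,y]$, uniformly, and hence on $[0,1]$.

Extend $f$ over each component by integrating $\lambda$. Given $x\in E$ and $z\neq x$, split the segment from $x$ to $z$ at its last point in $E$. This gives
\[
f(z)-f(x)=\lambda(x)(z-x)+O\bigl(|z-x|\,\omega(|z-x|)\bigr).
\]
So $f'=\lambda$ everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:emb}]
\emph{Step 1: $\dim X=0$.} Suppose that $\dim X>0$. The base $a$ digit sequences whose values lie in $X+\Z$ form a subshift of entropy $h=\dim X\cdot\log a$. By the variational principle there is a stationary process $(\xi_j)_{j\in\Z}$ of entropy $h$ whose right tails lie in this subshift. Put $t_n=\sum_{j=1}^n\xi_{j-n}a^{-j}$ and
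\[
F=\{x\in[0,1]\colon t_n+a^{-n}x\in X+\Z\text{ for all }n\ge0\}.
\]
The set $F$ depends only on $(\xi_j)_{j\le0}$ and contains $\sum_{j\ge1}\xi_ja^{-j}$. Let $M_l$ be the number of closed $a$-adic subintervals of $[0,1]$ of length $a^{-l}$ that meet $F$. Then
\[
\mathbb E\log M_l\ge H\bigl(\xi_1,\dots,\xi_l\mid(\xi_j)_{j\le0}\bigr)=lh .
\]
Since $M_l\le a^l$, the reverse Fatou lemma gives a realization with $\ubdim F\ge\dim X$. Fix it, and remove $0$ and $1$ from $F$. Then $t_n+a^{-n}F\subset X$ for every $n\ge0$.

Choose $m_n\ge0$ with $b^{m_n}a^{-n}\in[1,b)$. For $x\in F$, the number
\[
b^{m_n}f(t_n+a^{-n}x)=b^{m_n}f(t_n)+b^{m_n}a^{-n}f'(t_n)\,x+o(1)
\]
belongs to $Y+\Z$. Reducing the constant term modulo $1$ and passing to a subsequence, we obtain $uF+v\subset Y+\Z$ for some $u\ne0$ and $v\in\R$. As $F\subset X$ and $\dim Y<1$, \eqref{e:SW} gives $\ubdim F<\dim X$, a contradiction.

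\emph{Step 2: a constraint on the derivative.} Let $\Psi$ be the image in the circle $\R/(\log b)\Z$ of the set
\[
\bigl\{\log(v/u)\colon u\in(X-X+\Z)\cap[1,a],\ \ v\in(Y-Y+\Z)\cap[1,b]\bigr\}.
\]
It is compact, and by Step 1,
\begin{equation}\label{e:Psi}
\ubdim(\Psi-\Psi)\le2\,\ubdim\Psi\le4\dim X+4\dim Y=4\dim Y .
\end{equation}

Let $\phi=\log|f'|$. Say that two distinct points $x,x'\in X$ form a \emph{pair of level $n$} if $u:=a^n|x-x'|\in[1,a)$. When $n$ is large, there is $m\ge0$ with $v:=b^m|f(x)-f(x')|\in[1,b)$. By invariance, $u\in X-X+\Z$ and $v\in Y-Y+\Z$. By the mean value theorem,
\[
\phi(z)=\log(v/u)+n\log a-m\log b
\]
for some $z$ between $x$ and $x'$. Since $f\in\cD_p$, there is a constant $C_1$ such that every pair $x,x'$ of large level $n$ satisfies
\begin{equation}\label{e:phase}
\dist\bigl(\phi(x)-n\log a,\ \Psi\bigr)\le C_1n^{-p}\qquad\text{in }\R/(\log b)\Z .
\end{equation}

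\emph{Step 3: every large $n$ is the level of a pair.} Suppose first that $X$ accumulates at some $e\in\{0,1\}$. Take $x\in X\setminus\{e\}$ very close to $e$. Then $e$ and $e+a^i(x-e)$ form a pair of level $n$ for a suitable $i\ge0$.

Otherwise, any two distinct and sufficiently close points of $X+\Z$ lie in the same component of $\R\setminus\Z$. Since $X$ is infinite, it has a pair of some level $n'\ge n$. Multiplying it by $a^{n'-n}$ and subtracting an integer gives a pair of level $n$.

\emph{Step 4: eliminating the derivative.} Let $t\in\R/(\log b)\Z$ be arbitrary. Since $\log a/\log b$ is irrational, there are $n_i\to\infty$ with $n_i\log a\to t$. Take pairs $x_i,x_i'$ of level $n_i$, and pass to a subsequence so that $x_i\to x$. By \eqref{e:phase},
\[
\phi(x)-t\in\Psi .
\]
The point $x$ is not isolated in $X$, so it belongs to pairs of infinitely many levels $n$. Applying \eqref{e:phase} to these pairs and subtracting, we find that
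\begin{equation}\label{e:limsup}
\dist\bigl(t-n\log a,\ \Psi-\Psi\bigr)\le C_1n^{-p}
\end{equation}
for infinitely many $n$.

Suppose there is $\gamma$ with $4\dim Y<\gamma<1-1/p$. By \eqref{e:Psi}, the set of $t$ satisfying \eqref{e:limsup} for a given $n$ has Lebesgue measure $O(n^{-p(1-\gamma)})$. These measures are summable. So almost every $t$ satisfies \eqref{e:limsup} for only finitely many $n$, contrary to what we just proved. Hence $4\dim Y\ge1-1/p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
If $f(X)=Y$, then $\dim Y=\dim X<1$, so $Y\ne[0,1]$. Theorem \ref{thm:emb} gives $\dim X=0<\dim Y$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Let $\alpha=\log a/\log b$. By Baker's theorem \cite[Theorem 3.1]{Bak75}, there is $K_0=K_0(a,b)$ such that
\[
|j\log a-m\log b|\ge\max\{2,|j|,|m|\}^{-K_0}\qquad\text{for all }(j,m)\in\Z^2\setminus\{(0,0)\}.
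\]
Hence \eqref{e:dio} holds for some $K\ge2$. Fix an integer $G$ with $a^G>4b$. Choose $0<\eta<1/4$ such that $\|j\alpha\|>2\eta$ for $1\le j<G$, and let $S$ be the set given by Theorem \ref{thm:code}.

\emph{Step 1: reading $S$ in two bases.} Let $A=\{j\in\N\colon\|j\alpha\|\le\eta\}$. Distinct elements of $A$ differ by at least $G$. For $j\in A$ let $\mu(j)$ be the integer nearest to $j\alpha$. Since $b^\alpha=a$, we have $b^{\mu(i)-\mu(j)}\le b\,a^{i-j}$ for $i,j\in A$. So $\mu$ is strictly increasing on $A$, and for $N\in A$ and $r\ge G$,
\begin{equation}\label{e:tail}
\max\Bigl\{\sum_{j\in A,\ j\ge N+r}a^{N-j},\ \sum_{j\in A,\ j\ge N+r}b^{\mu(N)-\mu(j)}\Bigr\}\le2b\,a^{-r}<\frac12 .
\end{equation}

For $n\in S$ let $A_n=\{j\in\N\colon n+j\in S\}$. Then $0\in A_n\subset A$, and
\begin{equation}\label{e:mu}
\mu(j)=\lfloor(n+j)\alpha\rfloor-\lfloor n\alpha\rfloor\qquad(j\in A_n).
\end{equation}
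The sets $A_n$ are pairwise distinct. Otherwise $S$ would contain an infinite arithmetic progression, along which the multiples of $\alpha$ are dense in $\T$. Define
\[
u_n=\sum_{j\in A_n}a^{-j},\qquad v_n=\sum_{j\in A_n}b^{-\mu(j)},\qquad\lambda_n=b^{-\{n\alpha\}}\qquad(n\in S).
\]
Let $U$ and $V$ be the closures of $\{u_n\colon n\in S\}$ and $\{v_n\colon n\in S\}$. By \eqref{e:tail}, $U,V\subset[1,3/2]$.

\emph{Step 2: difference quotients.} Let $n,n'\in S$ be distinct. Let $N$ be the least element of the symmetric difference of $A_n$ and $A_{n'}$, say $N\in A_n$. Let $N+r$ be its next element, with $r=\infty$ if there is none. Then $r\ge G$, and \eqref{e:tail} gives
\begin{equation}\label{e:diff}
u_n-u_{n'}=a^{-N}(1+\delta),\qquad v_n-v_{n'}=b^{-\mu(N)}(1+\delta'),
\end{equation}
where $|\delta|,|\delta'|\le2b\,a^{-r}<1/2$. By \eqref{e:mu},
\begin{equation}\label{e:slope}
\frac{v_n-v_{n'}}{u_n-u_{n'}}=b^{\{(n+N)\alpha\}-\{n\alpha\}}\,\frac{1+\delta'}{1+\delta}.
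\end{equation}
Thus $U$ is infinite, and $u_n\mapsto v_n$ extends to an increasing bi-Lipschitz bijection $g\colon U\to V$.

Suppose that $N$ is large. Since $\{n\alpha\}$ and $\{n'\alpha\}$ lie in $[0,1/4]$, the three parts of Theorem \ref{thm:code} give
\[
\lambda_n-\lambda_{n'}=O(1/N),\qquad\{(n+N)\alpha\}=O((\log N)/N),\qquad r>N^\kappa .
\]
Hence the quotient \eqref{e:slope} differs from each of $\lambda_n$ and $\lambda_{n'}$ by $O((\log N)/N)$. By \eqref{e:diff} this error is $O(\omega(|u_n-u_{n'}|))$. The latter bound is trivial when $N$ is bounded. In particular, $u_n\mapsto\lambda_n$ extends to a continuous function $\lambda_0\colon U\to[b^{-1/4},1]$, and
\begin{equation}\label{e:g}
\frac{g(u)-g(u')}{u-u'}=\lambda_0(u)+O\bigl(\omega(|u-u'|)\bigr)\qquad\text{for distinct }u,u'\in U.
\end{equation}

\emph{Step 3: the invariant sets.} If $n$ and $n+j$ are consecutive elements of $S$, then by \eqref{e:mu},
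\[
u_n=1+a^{-j}u_{n+j},\qquad v_n=1+b^{-\mu(j)}v_{n+j}.
\]
As $S$ has bounded gaps, there is an integer $M$ such that always $1\le j\le M$ and $1\le\mu(j)\le M$. Put
\[
X=\bigcup_{i=1}^Ma^{-i}U,\qquad Y=\bigcup_{i=1}^Mb^{-i}V .
\]
These are infinite compact subsets of $(0,1)$, with $U\subset1+X$ and $V\subset1+Y$. So $aX\subset X+\Z$ and $bY\subset Y+\Z$, and both sets are non-trivial.

The intervals $a^{-i}[1,3/2]$ are pairwise disjoint and move to the left as $i$ increases. The same is true of the intervals $b^{-i}[1,3/2]$. On $E=X\cup\{0,1\}$ define
\[
f(a^{-i}u)=b^{-i}g(u),\qquad\lambda(a^{-i}u)=(a/b)^i\lambda_0(u)\qquad(u\in U,\ 1\le i\le M),
\]
together with $f(0)=0$, $f(1)=1$ and $\lambda(0)=\lambda(1)=1$. Then $f$ is strictly increasing and $f(X)=Y$. Condition \eqref{e:whitney} follows from \eqref{e:g} for two points in the same piece $a^{-i}U$. For all other pairs it is trivial, since their distance is bounded below.

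Apply Lemma \ref{lem:ext}, and extend $f$ to $\R$ by $f(x+1)=f(x)+1$. Since $f'(0)=f'(1)$, the result is a diffeomorphism with all the stated properties.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $p>1$, and suppose that $Z$ is infinite and different from $\T$. Let $X$ and $Y$ be the preimages in $[0,1]$ of $h_1(Z)$ and $h_2(Z)$. They are non-trivial, respectively $\times a$- and $\times b$-invariant, and of equal dimension. A lift $f\in\cD_p$ of $h_2h_1^{-1}$ satisfies $f(X)\subset Y+\Z$. This contradicts Theorem \ref{thm:emb}.

For $p<1$, take $X$ and $f$ from Theorem \ref{thm:main}(ii). Let $h_1$ be the identity, $h_2$ the circle diffeomorphism induced by $f$, and $Z$ the image of $X$ in $\T$.
\end{proof}

\section{Further questions}\label{sec:q}

Three points are left open by the arguments above.

\begin{itemize}
\item[(Q1)] Does Theorem \ref{thm:main}(i) hold for $p=1$? Our example misses $\cD_1$ by a factor $\log\log(1/r)$, which comes from the $D_k$ binary digits displayed by the $k$-th clock.
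\item[(Q2)] The sets in our example are forward invariant, as in Furstenberg's theorem, but the construction does not make $T_a$ and $T_b$ onto. Can two infinite minimal sets, one for $T_a$ and one for $T_b$, be $C^1$ diffeomorphic?
\item[(Q3)] What is the best lower bound for $\dim Y$ in Theorem \ref{thm:emb}, as a function of $p$?
\end{itemize}

\end{document}
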